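# Fibers of persistent homology on graphs are special cube complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the homotopy type of the space of functions on a finite graph with a prescribed finite barcode. For continuous functions, filters and lower-star filters alike, it is that of a compact special cube complex, so every component is aspherical. Conversely, every compact connected special cube complex arises in this way, up to a finite cover. The discrete and continuous fibers agree after an explicit amount of subdivision. On a tree, the continuous fiber has torsion-free homology, and we compute all its Betti numbers for every generic barcode.

## 1. Introduction

Let $G$ be a finite connected simple graph with at least one edge, identified with its geometric realization. A *barcode* $D=(D_0,D_1)$ is a pair of finite multisets of intervals $[b,d)$ with $d\le\infty$. Put $n=|D_0|$. The barcode of a function is that of the singular homology of its closed sublevel sets, over a fixed field.

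Three versions of the fiber of persistent homology over $D$ have been studied:

- $F(G)$, the continuous functions with barcode $D$, with the supremum norm;
- $F^{\rm fil}(G)$, the *filters* with barcode $D$, that is, real functions on vertices and edges with $f(v)\le f(e)$ for $v\in e$;
- $F^{\rm low}(G)$, the *lower-star* filters among these, for which $f(vw)=\max(f(v),f(w))$.

A filter defines a piecewise linear function with the same barcode, taking the value $f(e)$ at the midpoint of $e$. Thus $F^{\rm low}\subset F^{\rm fil}\subset F$.

### Previous results

Fibers over the interval and the circle are described in [Cu, CMW, MW, LB]. Mischaikow and Weibel [MW] also treated star-shaped trees with two bars. Leygonie and Tillmann [LT] showed that discrete fibers are polyhedral complexes.

Beers and Leygonie [BL] studied continuous functions on a tree with a branch point, for generic barcodes. They showed that components correspond to merge trees, and that each component is equivalent to a constrained configuration space. They determined its homotopy type for $n\le2$. They also suggested that fine triangulations might recover the continuous fiber.

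Leygonie and Henselman-Petrusek [LH] conjectured that discrete fibers of graphs have no homology above degree one. Pineda Montoya, Gallego González, Porras Barrera and Rúa Muñoz [PGPR] recently disproved this by realizing tori of every dimension on graphs with cycles. To my knowledge, the homotopy types previously identified for components of graph fibers are those of graphs and tori.

### New results

A cube complex is *special* if it admits a cubical local isometry to the Salvetti complex of a right-angled Artin group [HW].

**Theorem A (structure).** *For every $G$ and $D$, each of the three fibers deformation retracts onto an explicit compact nonpositively curved cube complex, of dimension at most the number of vertices of $G$. Each fiber is homotopy equivalent to a compact special cube complex. In particular, every component is aspherical, and its fundamental group embeds in a right-angled Artin group.*

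**Theorem B (converse).** *Every compact connected special cube complex has a finite cover that is homotopy equivalent to a component of $F^{\rm low}(G)$, for some $G$ and $D$.*

So, up to homotopy and finite covers, the components of graph fibers are exactly the compact connected special cube complexes. For example, the fundamental group of a closed hyperbolic 3-manifold is virtually that of such a complex [Ag]. Hence every closed hyperbolic 3-manifold has a finite cover homotopy equivalent to a component of a graph fiber.

**Theorem C (discrete versus continuous).** *Let $G'$ be a subdivision of $G$. If each edge receives at least $n$ new vertices, then $F^{\rm fil}(G')\hookrightarrow F(G)$ is a homotopy equivalence. If each receives at least $2n+1$, so is $F^{\rm low}(G')\hookrightarrow F(G)$.*

This proves the relationship suggested in [BL], for all graphs and barcodes.

**Theorem D (trees).** *For every tree $X$ and every barcode, $H_*(F(X);\mathbb Z)$ is free abelian. If the barcode is generic and $X$ has a branch point, the Poincaré polynomial of every component is given by Theorem 8 below.*

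Theorem A fails in dimension two. On the boundary of a tetrahedron, take the bar $[1,\infty)$ in degree 0 and the bar $[2,\infty)$ in degree 2. The lower-star fiber is $\{y\in\mathbb R^4:\min y=1,\ \max y=2\}\cong S^2$.

### Tools

We use the following standard facts.

**(V)** Let $p$ be a continuous surjection from a compact polyhedron onto a metric space of CW homotopy type. If all point inverses are homeomorphic to contractible polyhedra, then $p$ is a homotopy equivalence. This is Smale's Vietoris theorem [Sm] combined with Whitehead's theorem.

**(N)** A cube complex whose vertex links are flag simplicial complexes is nonpositively curved, and its components are aspherical. A cubical map to such a complex is a local isometry if it embeds each link as a full subcomplex. It is then injective on fundamental groups [BH, HW].

Several constructions are modelled on the theory of graph configuration spaces: the cube complexes of Abrams [Ab] and Świątkowski [Sw], the embeddings of Crisp and Wiest [CW], and the edge actions of [ADK]. Torsion-freeness for configuration spaces of trees is due to Chettih and Lütgehetmann [CL].

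## 2. The cube complex: Theorems A and C

After a piecewise linear change of coordinate on $\mathbb R$, the finite endpoints of $D$ lie in $\{1,\dots,r\}$. Composing with a continuous nondecreasing map that fixes $1,\dots,r$ preserves each fiber. So $(1-\tau)f+\tau\min(f,r)$ deformation retracts each fiber onto its members with values in $[1,r]$. From now on, all functions take values in $[1,r]$. We call $(i,i+1)$ *band $i$*.

### 2.1 Removing parametrizations

A *turning point* of a piecewise monotone function on an edge is an interior maximal interval of constancy, possibly a point, where the direction changes. It is either a *peak* or a *valley*.

**Lemma 1.** *Let $f\in F(G)$ and $i\le t<i+1$. Then $\{f\le t\}$ is obtained from $\{f\le i\}$ by attaching finitely many trees, each at a single root, and $f$ is nonincreasing towards the roots. On each edge, $f$ is piecewise monotone, with at most $n$ valleys and at most $2n+1$ turning points, all at integer values.*

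*Proof.* Each sublevel set is closed and has finitely many path components, so it is a subgraph of a subdivision. The pair $(\{f\le t\},\{f\le i\})$ has zero homology, which gives the attached trees. The path from a point $x$ to its root is the same for all $t\in[f(x),i+1)$, so it lies in $\{f\le f(x)\}$. This proves monotonicity towards the roots.

A compact interval of an edge on which $f$ avoids the integers lies in one such path, so $f$ is monotone on it. Hence every maximal interval avoiding integer values either contains an end of the edge or crosses a whole band. There are finitely many of these intervals, by uniform continuity, and $f$ is constant between them. Finally, each valley gives birth to a bar of $D_0$, and peaks alternate with valleys. ∎

The *zigzag* of $f$ on an edge is the sequence of its end values and turning values. The zigzags determine the barcode and the merge tree. Indeed, after subdividing at the turning points, each sublevel set deformation retracts onto the subgraph induced by its vertices.

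Identify each edge with $[0,1]$. Let $Z\subset F(G)$ consist of the piecewise linear functions with $|f'|$ constant on each edge. A point of $Z$ is determined by its zigzags.

**Lemma 2.** *There is a deformation retraction $q:F(G)\to Z$ that preserves zigzags.*

*Proof.* On an edge, let $\ell_f(x)$ be the variation of $f$ on $[0,x]$. It is attained by a partition into $2n+2$ intervals, so
$$\|\ell_f-\ell_g\|\le(4n+4)\|f-g\|.$$
Write $f=\hat f\circ\ell_f$, where $\hat f$ has slopes $\pm1$ on $[0,\ell_f(1)]$ and is constant afterwards. Evaluating at the points $\ell_f(x)$ and $\ell_g(x)$ gives $\|\hat f-\hat g\|\le\|f-g\|+\|\ell_f-\ell_g\|$. Therefore
$$f_\tau(x)=\hat f\big((1-\tau)\ell_f(x)+\tau x\,\ell_f(1)\big)$$
depends continuously on $(f,\tau)$. This homotopy preserves zigzags, fixes $Z$, and ends in $Z$. ∎

The map $q$ identifies $F^{\rm fil}(G)$ homeomorphically with the set $Z^{\rm fil}$ of points without valleys. The inverse records the vertex values and the maximum on each edge. Likewise, $q$ identifies $F^{\rm low}(G)$ with the set $Z^{\rm low}$ of points without turning points.

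### 2.2 Polytopes

Fix $z\in Z$. Subdivide each nonconstant edge at the points where $z$ is an integer, obtaining a graph $G_z$. Let $L_i\subset G_z$ be induced by the vertices of value at most $i$.

Call a vertex *moving* if its value is not an integer; it is then a vertex of $G$. By Lemma 1, the moving vertices of band $i$ form trees attached to $L_i$, so each has a *parent* in $G_z$. Call an edge of $G$ *short* if $z$ takes no integer value on it. The short edges are exactly those joining a moving vertex to a moving parent.

Let $P(z)$ be the polytope of vectors $y$, indexed by the moving vertices, such that
$$\lfloor z(v)\rfloor\le y_v\le\lceil z(v)\rceil,\qquad y_v\ge y_w\ \text{ if $w$ is a moving parent of $v$}.$$
Let $P^\circ(z)$ be the subset where no coordinate is an integer. Given $y\in P(z)$, replace the moving values by $y$, interpolate linearly on $G_z$, and reparametrize at constant speed. Call the result $z_y$.

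**Lemma 3.** *The map $y\mapsto z_y$ embeds $P(z)$ in $Z$. It preserves the merge tree and creates no peaks or valleys. The images of the sets $P^\circ(z)$ form a finite partition of $Z$.*

*Proof.* For $i\le t<i+1$, the vertices with new value at most $t$ are those of $L_i$ together with some moving vertices of band $i$. This set is closed under taking parents, so the subgraph it induces collapses onto $L_i$. Hence the barcode and merge tree are those of $L_1\subset\dots\subset L_r$, independently of $y$.

The map is continuous by Lemma 2, and it is injective because the vertex values recover $y$. No edge of $G_z$ inside a non-short edge reverses direction, so no peak or valley is created.

Finally, $z'$ lies in the image of $P^\circ(z)$ exactly when it has the same turning values as $z$ and the same floors and ceilings of vertex values. These data determine $G_z$, the $L_i$ and the parents. By Lemma 1, there are finitely many possibilities. ∎

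In particular, $Z$ is compact, and the two discrete fibers are compact polyhedra. Define
$$W=\{z\in Z: z\text{ has no short edge}\},\qquad W^{\rm fil}=W\cap Z^{\rm fil},\qquad W^{\rm low}=W\cap Z^{\rm low}.$$
For $z\in W$, the polytope $P(z)$ is a cube contained in $W$. So these three spaces are cube complexes.

**Proposition 4.** *The spaces $Z$, $Z^{\rm fil}$ and $Z^{\rm low}$ deformation retract onto $W$, $W^{\rm fil}$ and $W^{\rm low}$, respectively.*

*Proof.* Let $Z_k$ be the set of points with at most $k$ moving vertices. Then $W\cup Z_k$ is obtained from $W\cup Z_{k-1}$ by attaching the $k$-dimensional polytopes $P$ that have a short edge, along $P\setminus P^\circ$.

Translate the centre of the ambient cube to $0$. Then $P$ is the intersection of that cube with the convex cone $C$ defined by the inequalities $y_v\ge y_w$. Hence $P\setminus P^\circ\cong C\cap S^{k-1}$. The inequalities come from a nonempty forest, so some $p\in C$ has $-p\notin C$. Moving linearly towards $p$ and normalizing contracts $C\cap S^{k-1}$.

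Thus $(P,P\setminus P^\circ)$ is a pair of contractible polyhedra, and $P$ strongly deformation retracts onto $P\setminus P^\circ$. Perform these retractions for decreasing $k$. By Lemma 3, they preserve $Z^{\rm fil}$ and $Z^{\rm low}$. ∎

### 2.3 The cubes

A *walk* is a nonempty finite sequence in $\{1,\dots,r\}$ with steps $\pm1$. Recording the successive integer values along each edge gives a combinatorial description of $W$. A cube consists of:

1. for each vertex $v$, either a *level* $i$, or a pair $(i,e)$ with $i<r$ and $v\in e$;
2. for each edge, a walk along it.

The pair $(i,e)$ means that $v$ moves in band $i$, with its parent along $e$. If $v$ has level $i$, all walks at $v$ start at $i$. If $v$ carries $(i,e)$, the walk on $e$ starts at $i$ and the other walks at $v$ start at $i+1$.

The dimension of the cube is the number of pairs. Each pair $(i,e)$ at a vertex $v$ gives two faces:

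- In the *upper face*, $v$ has level $i+1$, and a step $i+1\to i$ is prepended on $e$.
- In the *lower face*, $v$ has level $i$, and a step $i\to i+1$ is prepended on every other edge at $v$.

Any such data define a function whose barcode has its finite endpoints in $\{1,\dots,r\}$, as in the proof of Lemma 3. The complex $W$ consists of the data with barcode $D$.

**Proposition 5.** *The complex $W$ is nonpositively curved, and $W^{\rm fil}$ and $W^{\rm low}$ are special.*

*Proof.* Call a 1-cube at a given 0-cube a *move*. A move is determined by its label $(v,e,i)$. It *consumes* the steps prepended in the corresponding face rule. A set of moves spans a cube of $W$, necessarily unique, exactly when the moves occur at distinct vertices and consume distinct steps. This condition is pairwise, so the links are flag.

Membership in $W^{\rm fil}$ or $W^{\rm low}$ is checked edge by edge, and an edge $vw$ is affected only by moves at $v$ and $w$. So consider moves $(v,e,i)$ and $(w,e',j)$ at adjacent vertices, both lying in the subcomplex.

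*Suppose $i\ne j$.* The consumed steps lie in different bands, so the moves span a square of $W$. If its walk on $vw$ has a step, each turning point already occurs for one of the two moves alone. If the walk has no step, the function is monotone on $vw$. So the square lies in the subcomplex.

*Suppose $i=j$.* In any square spanned by the moves, the function on $vw$ leaves band $i$ and returns to it. It therefore has a turning point, and the square is not in $W^{\rm low}$. If $vw\in\{e,e'\}$, it has a valley, so the square is not in $W^{\rm fil}$ either.

If $i=j$ and $vw\notin\{e,e'\}$, then on $vw$ each move can only consume a step ascending from its own vertex. These steps are distinct, so the square exists. The only possible new turning point is a peak, when the remaining walk has no step. So the square lies in $W^{\rm fil}$.

Now declare two labels to *commute* if $v\ne w$, except in the following cases:

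- for $W^{\rm low}$, when $i=j$ and $v,w$ are adjacent;
- for $W^{\rm fil}$, when $i=j$ and $vw\in\{e,e'\}$.

We have shown that moves in the subcomplex span a cube of it exactly when their labels commute pairwise. Orient all 1-cubes upwards. The labels then define a cubical map to the Salvetti complex of this commutation relation, and it embeds each link as a full subcomplex. ∎

### 2.4 Conclusion

*Proof of Theorem C.* By Lemma 2, it suffices to consider the restriction of $q$ to $F^{\rm fil}(G')$ or $F^{\rm low}(G')$. Fix $z\in Z$ and an edge of $G$ with new vertices $x_1<\dots<x_N$. On this edge, a preimage $f$ of $z$ is determined by the positions $s_j=\ell_f(x_j)$, which satisfy
$$0\le s_1\le\dots\le s_N\le\ell_z(1).$$
For filters, the only constraint is that every valley of $\hat z$ occurs among the $s_j$. For lower-star filters, every turning point must occur.

By Lemma 1, the number $m$ of required positions is at most $N$. Removing one copy of each leaves an arbitrary multiset of $N-m$ points in $[0,\ell_z(1)]$. These multisets form a simplex, possibly a point. So each point inverse is a nonempty product of simplices, and (V) applies. ∎

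*Proof of Theorem A.* Lemma 2 and Proposition 4 give the retractions. Proposition 5 and (N) give nonpositive curvature, and specialness in the two discrete cases. By Theorem C, the continuous fiber is homotopy equivalent to a discrete one. ∎

## 3. The converse: Theorem B

Let $\Lambda_1,\dots,\Lambda_m$ be nonempty finite simple graphs, not necessarily connected. Fix a set of *forbidden pairs* of vertices, the two members of each pair lying in different graphs. Let $\mathcal K\subset\prod_a\Lambda_a$ consist of the cubes none of whose corners contains a forbidden pair.

**Lemma 6.** *The complex $\mathcal K$ is homotopy equivalent to a lower-star fiber of a graph.*

*Proof.* We first reduce to complete graphs. For each pair of distinct nonadjacent vertices $x,x'$ of one $\Lambda_a$, add a new factor consisting of an edge with vertices $0,1$. Forbid $\{x,1\}$ and $\{x',0\}$. Then replace every $\Lambda_a$ by the complete graph on its vertices.

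No cube of the new complex uses an added edge $xx'$. Forgetting the new factors therefore maps it onto $\mathcal K$, with cubes as point inverses. This is a homotopy equivalence by (V). So assume that all $\Lambda_a$ are complete. Adding a one-point factor if necessary, assume also that $m\ge2$.

We now confine one component to each clique, as in the sliding-token gadgets of [HD]. Form $G$ from $\bigsqcup\Lambda_a$ by joining every forbidden pair and adding a vertex $o$ adjacent to all others. Let $D_0$ consist of $[1,\infty)$ and $m-1$ copies of $[1,2)$. Let $D_1$ consist of $b_1(G)$ copies of $[2,\infty)$.

An induced forest with $m$ components avoids $o$. Each of the $m$ cliques meets at most one component. So such a forest consists of one vertex or one edge in each clique, with no forbidden pair.

Consequently, vertex values $f$ in $[1,2]$ have barcode $D$ exactly when:

- $f(o)=2$;
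- in each clique, one vertex has value $1$ and at most one other has value below $2$;
- no forbidden pair has both values below $2$.

Normalizing $2-f$ to barycentric coordinates on each clique gives a homeomorphism $F^{\rm low}(G)\cong\mathcal K$. ∎

*Proof of Theorem B.* Let $Y$ be compact and connected, with a local isometry to the Salvetti complex of a right-angled Artin group $A$ on a finite set $V$. Write $\operatorname{lk}a$ for the set of generators other than $a$ that commute with $a$. By Lemma 6, it suffices to realize a finite cover of $Y$ as a component of some $\mathcal K$.

**An action.** We use the canonical completion of [HW]. The $a$-edges of $Y$ form disjoint directed paths and cycles. Closing each maximal path into a cycle defines a permutation $\sigma_a$ of the vertex set $Y^0$.

If $b\in\operatorname{lk}a$, an $a$-edge and a $b$-edge at a common vertex span a square. So along a maximal $b$-path or $b$-cycle, either no vertex or every vertex has an outgoing $a$-edge. In the latter case, these edges carry it isomorphically onto a maximal $b$-path or cycle. The same holds for incoming edges. It follows that $\sigma_a$ and $\sigma_b$ commute, so $A$ acts on $Y^0$ on the right. It also follows that having an outgoing $a$-edge is invariant under $\operatorname{lk}a$.

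**A finite quotient.** Let $Q$ be the quotient of $A$ by the intersection of the kernels of all homomorphisms $A\to\operatorname{Sym}(Y^0)\times\mathbb Z/2$. This group is finite and acts on $Y^0$. For $U\subset V$, let $Q_U$ be the subgroup generated by $U$. Exponent sums modulo 2 show that $a\notin Q_{V-a}$.

Every endomorphism of $A$ descends to $Q$. In particular, so do the retractions $\rho_U$ that kill the generators outside $U$; compare [Mi]. Since $\rho_U\rho_{U'}=\rho_{U\cap U'}$, we get
$$Q_U\cap Q_{U'}=Q_{U\cap U'}.\tag{1}$$

**The cover.** The cover of the Salvetti complex with vertex set $Q$ has cubes $(g,U)$, where $g$ is the initial corner and $U$ is a set of commuting generators. Fix $y_0\in Y^0$. Call $g$ *$a$-open* if $y_0g$ has an outgoing $a$-edge in $Y$. This depends only on the coset $gQ_{\operatorname{lk}a}$.

The cubes $(g,U)$ with $g$ $a$-open for all $a\in U$ form a subcomplex. It covers $Y$ through $g\mapsto y_0g$, since this map is an isomorphism on links. Let $\hat Y$ be one of its components.

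**The constraints.** Let $\Lambda_a$ have two kinds of vertices. The *rooms* are the cosets $gQ_{V-a}$. The *doors* are the $a$-open cosets $gQ_{\operatorname{lk}a}$. Join this door to the two distinct rooms $gQ_{V-a}$ and $gaQ_{V-a}$.

The *trace* of a room is the coset itself. The trace of the door $gQ_{\operatorname{lk}a}$ is $gQ_{\operatorname{lk}a}\cup gaQ_{\operatorname{lk}a}$. Forbid a pair from different factors if its traces are disjoint, or if it consists of doors for two noncommuting generators. This defines $\mathcal K$.

To a cube $c=(g,U)$ of $\hat Y$, assign the following vertex $\xi(c)$ of $\mathcal K$. Its $a$-coordinate is the door $gQ_{\operatorname{lk}a}$ for $a\in U$, and the room $gQ_{V-a}$ otherwise. By (1), these cosets intersect in $\{g\}$, so $\xi$ is injective.

We determine the neighbours of $\xi(c)$ in $\mathcal K$. Moving a coordinate $a\in U$ to an adjacent room gives $\xi(g,U-a)$ or $\xi(ga,U-a)$. These correspond to the two faces of $c$ in direction $a$.

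Suppose instead that a coordinate $a\notin U$ moves to a door $hQ_{\operatorname{lk}a}$. Then $U\subset\operatorname{lk}a$, and $ha^\epsilon\in gQ_{V-a}$ for some $\epsilon\in\{0,1\}$. For $b\notin\operatorname{lk}a\cup\{a\}$, the room $gQ_{V-b}$ must meet the trace of this door. That trace lies in the single coset $ha^\epsilon Q_{V-b}$, so $ha^\epsilon\in gQ_{V-b}$. By (1), $g^{-1}ha^\epsilon\in Q_{\operatorname{lk}a}$. The new vertex is therefore $\xi(ga^{-\epsilon},U\cup\{a\})$, and this cube lies in $\hat Y$ and has $c$ as a face.

Thus the image of $\xi$ is the vertex set of a component of $\mathcal K$. A cube of this component is specified by its corner $\xi(c)$ with the most doors, together with adjacent rooms for some of those doors. This is the same as a cube $c$ together with one of its faces. So the component is the cubical subdivision of $\hat Y$. ∎

## 4. Trees: absence of torsion

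**Theorem 7.** *For every tree $X$ and every barcode, $H_*(F(X);\mathbb Z)$ is free abelian.*

*Proof.* Let $\mathbb W(X)$ be the complex of all the data of §2.3. It is the disjoint union of the complexes $W$ over all barcodes with finite endpoints in $\{1,\dots,r\}$. We show that its homology is free.

**Modules.** A *module* is a sequence of abelian groups $N(1),\dots,N(r)$ with maps $u:N(i)\to N(i+1)$ and $d:N(i+1)\to N(i)$, subject to no relations. Let $P_i$ be the projective module in which $P_i(k)$ is free on the walks from $i$ to $k$, and $u,d$ append steps. If all $N(i)$ are free abelian, the standard resolution
$$0\to\bigoplus_{|i-j|=1}P_j\otimes N(i)\to\bigoplus_iP_i\otimes N(i)\to N\to0$$
shows that $N$ has projective dimension at most one.

A module is *based* if its groups have bases such that $u$ and $d$ send basis elements to basis elements. It is *good* if it is a direct summand of a based module. Projective modules are good, and good modules consist of free abelian groups.

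For a degree-one vertex $p$ of $X$, let $C(X,p)(i)$ be the cellular chain complex of the cubes in which $p$ has level $i$. Appending steps at $p$ makes $C(X,p)$ a bounded complex of modules. We prove by induction on $X$ that its terms are projective and its homology modules are good.

**Decomposition at a vertex.** Let $v$ be the neighbour of $p$, and let $X_1,\dots,X_c$ be the other branches at $v$, where $c\ge0$. For modules $N_1,\dots,N_c$, put
$$\Phi_0=\bigoplus_iP_i\otimes\bigotimes_jN_j(i),$$
$$\Phi_1=\bigoplus_{i<r}\Big(P_i\otimes\bigotimes_jN_j(i+1)\ \oplus\ \bigoplus_jP_{i+1}\otimes N_j(i)\otimes\bigotimes_{l\ne j}N_l(i+1)\Big).$$
Define $\delta:\Phi_1\to\Phi_0$ on the two kinds of summand by
$$w\otimes\bigotimes_jx_j\ \mapsto\ (i{+}1\to i)w\otimes\bigotimes_jx_j\;-\;w\otimes\bigotimes_jdx_j,$$
$$w\otimes x_j\otimes\bigotimes_{l\ne j}x_l\ \mapsto\ w\otimes ux_j\otimes\bigotimes_{l\ne j}x_l\;-\;(i\to i{+}1)w\otimes x_j\otimes\bigotimes_{l\ne j}dx_l.$$
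These are the face rules at $v$. Hence $C(X,p)$ is the mapping cone of $\delta$, evaluated on the complexes $C_j=C(X_j,v)$. In particular, its terms are projective.

**The map $\delta$ preserves goodness.** If the $N_j$ are based, then $\operatorname{coker}\delta$ is obtained from $\Phi_0$ by identifying basis elements, so it is based. By additivity in each variable, $\operatorname{coker}\delta$ is good whenever the $N_j$ are good. In that case it has projective dimension at most one, so $\operatorname{im}\delta$ is projective. Then $\ker\delta$ is a summand of $\Phi_1$, and is also good.

**Induction.** By the inductive hypothesis, the homology modules of $C_j$ have projective dimension at most one. Working upwards from degree zero, it follows that the boundaries of $C_j$ are projective and its cycles are direct summands. So there is a quasi-isomorphism of complexes of modules $C_j\to H_*(C_j)$.

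All groups involved are free abelian. Replacing each $C_j$ by $H_*(C_j)$ therefore does not change the homology of the cone. That homology is then a direct sum of kernels and cokernels of $\delta$ on good modules, so it is good.

**Releasing $p$.** The chain complex of $\mathbb W(X)$ is the cone of
$$u-1:\ \bigoplus_{i<r}C(X,p)(i)\to\bigoplus_iC(X,p)(i).$$
This map is injective, with cokernel $C(X,p)(r)$. We have just shown that the homology of this cokernel is free. ∎

## 5. Trees: all Betti numbers

Let $X$ be a tree with a branch vertex, and suppress its vertices of degree two. Let $B$ be the set of branch vertices, and let $k_v$ be the degree of $v$.

Assume that $D$ is *generic*, meaning that its finite endpoints are distinct. A merge tree $T$ with barcode $D$ is then a rooted binary tree whose nodes have distinct heights. It has $n$ leaves. By Lemmas 2 and 3, the set $F_T$ of functions with merge tree $T$ is open and closed in $F(X)$. By [BL], these sets are the components.

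### 5.1 The formula

A *subtree* is a nonempty compact connected subset of $X$ avoiding the vertices of degree one. The *support* of a subtree $A$ is $A\cap B$ if this is nonempty, and otherwise the edge containing $A$. For a support $S$, let $V(S)$ be $S$ in the first case and $\emptyset$ in the second.

Order the supports by inclusion, placing an edge below every vertex set that contains one of its ends. The join $S\vee S'$ is the support of the convex hull. Let $\partial S$ be the set of components of $X\setminus A$, so that
$$|\partial S|=2+\sum_{v\in V(S)}(k_v-2).$$

A *placement* of $(S,S')$ is a pair of disjoint subtrees $(A,A')$ with these supports. Two such pairs are identified, except when $S=S'$ is an edge and their orders along it differ. So the set $\Pi(S,S')$ of placements has:

- two elements, if $S=S'$ is an edge;
- no element, if $V(S)\cap V(S')\ne\emptyset$, or if one support is an edge with both ends in the other;
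- one element otherwise.

For a placement $\pi$, let $U'_\pi$ be the set of $w\in B$ such that the path from $A$ to $w$ meets $A'$. Define $U_\pi$ symmetrically.

Write $\bar e$ for the set of ends of an edge $e$ that lie in $B$. A *symbol* $[S;\Gamma]$ consists of a support $S$ and a finite multiset $\Gamma$ of nonempty sets, each contained in $\bar e$ for some edge $e\le S$. Write $\Gamma\setminus U$ for the result of deleting the vertices of $U$ from every member and discarding empty members. Write $\Gamma-\alpha$ for the result of removing one member $\alpha$.

On the free $\mathbb Z[t]$-module generated by the symbols and one more element $\mathbf p$, define a commutative, nonassociative, bilinear product:

$$\mathbf p*\mathbf p=\mathbf p+\sum_e[e;\{\bar e\}]+t\sum_{v\in B}(k_v^2-3k_v+1)\,[v;\emptyset],\tag{R1}$$

$$\mathbf p*[S;\Gamma]=|\partial S|\,[S;\Gamma]+t\sum_{\alpha\in\Gamma}\ \sum_{v\in\alpha\setminus V(S)}(k_v-2)\,[S\vee v;\ (\Gamma-\alpha)\setminus\{v\}],\tag{R2}$$

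$$[S;\Gamma]*[S';\Gamma']=\sum_{\pi\in\Pi(S,S')}[S\vee S';\ (\Gamma\setminus U'_\pi)\sqcup(\Gamma'\setminus U_\pi)].\tag{R3}$$

In products of copies of $\mathbf p$, no two-element member of a multiset $\Gamma$ is repeated. Indeed, if $\bar e$ occurs in both factors of (R3), each copy loses a vertex. Since $X$ is a tree, the bipartite incidence graph between $\Gamma$ and $B$ is therefore a forest.

For a forest $H$, set $m(H)=1$ if $H$ has no edges. Otherwise choose a degree-one vertex $x$, with neighbour $y$, and set
$$m(H)=t\sum_{z\sim y,\ z\ne x}m(H-y-z).\tag{2}$$
The proof below shows that the choice does not matter. Define a linear evaluation by $\langle\mathbf p\rangle=1$ and $\langle[S;\Gamma]\rangle=m(\text{incidence forest of }\Gamma)$.

**Theorem 8.** *Let $\mathbf p^T$ be the product of $n$ copies of $\mathbf p$, bracketed according to $T$. Then*
$$\sum_j\operatorname{rank}H_j(F_T;\mathbb Z)\,t^j=\langle\mathbf p^T\rangle.$$

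**Example: combs.** Suppose the internal nodes of $T$ form a chain. Induction with (R1) and (R2) gives
$$\mathbf p^T=\mathbf p+(2^{n-1}-1)\sum_e[e;\{\bar e\}]+t\sum_{v\in B}\Big(1-2^{n-1}+(k_v-1)(k_v^{n-1}-2^{n-1})\Big)[v;\emptyset].$$
The symbol $[e;\{\bar e\}]$ evaluates to $t$ for the $|B|-1$ inner edges, and to $0$ for the others. So the homology vanishes above degree one, and
$$b_1(F_T)=1-2^{n-1}+\sum_{v\in B}(k_v-1)(k_v^{n-1}-2^{n-1}).$$
The case $n=2$ is the formula of [BL].

**Example: four bars.** Let $X$ be the letter H, and let $T$ be the balanced tree with four leaves. Write $\mathbf p*\mathbf p=\mathbf p+y$. The rules give $\langle y\rangle=3t$, $\langle\mathbf p*y\rangle=14t$ and $\langle y*y\rangle=20t+2t^2$. The Poincaré polynomial is $1+51t+2t^2$.

### 5.2 A configuration model

Consider a tuple $(A_l)$ of nonempty compact connected subsets of $X$, indexed by the leaves of $T$. For a node $a$, let $A_a$ be the convex hull of the $A_l$ with $l$ below $a$. Following the constraint introduced in [BL], call the tuple *separated* if $A_a\cap A_b=\emptyset$ for all siblings $a,b$.

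Define a cube complex $\Sigma(T)$ as follows. A 0-cube is a separated tuple of points, remembered only through the branch vertex or edge carrying each point and the order of the points on each edge. A $j$-cube additionally marks $j$ of the points at branch vertices, each with an incident edge. The two faces for a marked point leave it at the vertex, or push it slightly into that edge.

**Lemma 9.** $F_T\simeq\Sigma(T)$.

*Proof.* Let $K$ subdivide each edge of $X$ by at least $n+2$ new vertices. By Theorem C, $F_T$ is equivalent to the space $F'$ of filters on $K$ with merge tree $T$. For a leaf $l$ of height $h_l$, let $M_l(f)$ be the component of $\{f\le h_l\}$ born at $h_l$.

For a tuple $c=(c_l)$ of closed cells of $K$, put
$$F'_c=\{f\in F':c_l\subset M_l(f)\text{ for all }l\}.$$
This is a compact polyhedron. Indeed, the condition for $l$ says that $f(c_l)\le h_l$ and that, for each cell $\sigma$, either $f(\sigma)\ge h_l$ or the path from $c_l$ to $\sigma$ has a cell of value at least $h_l+1$.

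If $F'_c\neq\emptyset$, then $c$ is separated, because sibling hulls lie in different components just below their parent's height.

Conversely, let $c$ be separated. Let $f_c(\sigma)$ be the least height of a node whose hull contains $\sigma$, or $r$ if there is none. Then $f_c\in F'_c$, and $f\le f_c$ for all $f\in F'_c$. For $0\le s\le r$, put $f_s=\min(f+s,f_c)$. Then
$$\{f_c\le t\}\ \subset\ \{f_s\le t\}=\{f\le t-s\}\cup\{f_c\le t\}\ \subset\ \{f\le t\}.$$
The composite inclusion is bijective on components for every $t$. Applying this at $t-s$ shows that the first inclusion is surjective on components, hence bijective. So $f_s\in F'_c$, and $F'_c$ contracts to $f_c$.

Let $\Delta\subset K^n$ be the union of the separated products of closed cells. The polyhedron $\bigcup_c\big(F'_c\times\prod_lc_l\big)$ projects onto $F'$, with point inverses $\prod_lM_l(f)$. It also projects onto $\Delta$, with point inverses $F'_c$. By (V), $F'\simeq\Delta$.

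Given pairwise disjoint cells $c_l$, choose a point in each, taking a branch vertex when there is one. The cells are separated exactly when these points are. This is because a path that meets $c_l$, and has both ends outside it, contains the chosen point.

There is therefore a cubical map $\Delta\to\Sigma(T)$ that keeps only the coordinates along the edges of $K$ at branch vertices. A point inverse is a product, over the edges of $X$, of spaces
$$\{x_1<\dots<x_m\text{ in }[0,N]:\ \lceil x_j\rceil<\lfloor x_{j+1}\rfloor\},\qquad N\ge m-1.$$
Each contracts by sliding $x_1$ to $0$, then $x_2$ to $1$, and so on. Apply (V). ∎

### 5.3 Proof of Theorem 8

A *labelled complex* is a finite complex of based free abelian groups, whose basis elements are labelled by supports, and whose differential does not increase labels. Maps and homotopies must not increase labels either. Let $C_{\le S}$ be the span of the basis elements with label at most $S$.

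Labelled complexes are bounded complexes of projective representations of the poset of labels. So a map is a labelled homotopy equivalence if it is a quasi-isomorphism on $C_{\le S}$ for every label $S$ occurring in its source or target.

For $S_1\le S$ and $S_1'\le S'$, there is a restriction map $\Pi(S,S')\to\Pi(S_1,S_1')$: choose smaller subtrees in small neighbourhoods of the given ones. Define $C*C'$ to have basis $(b,b',\pi)$, where $b,b'$ have labels $S,S'$ and $\pi\in\Pi(S,S')$. Label this element by $S\vee S'$. Use the tensor product differential, restricting placements. This product is an additive functor in each variable, so it preserves labelled homotopy equivalences.

Let $C(T)$ be the cellular chain complex of $\Sigma(T)$. Label each cube by the support of the hull of its points, with the marked points at their vertices. If the root of $T$ joins $T_1$ and $T_2$, a cube of $\Sigma(T)$ consists of a cube for each $T_i$ and a placement of their hulls. Hence
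$$C(T)=C(T_1)*C(T_2).$$

We now realize the generators of §5.1 as labelled complexes, reading sums as direct sums and $t$ as a degree shift.

- Let $\mathbf p$ be $C(T)$ for the one-leaf tree. It is the chain complex of a tree whose vertices are the edges $e$ and the branch vertices $v$ of $X$, and whose edges are the incidences $(v,e)$.
- Let $[S;\Gamma]$ have as basis the matchings $\mu$ of the incidence graph of $\Gamma$, including the empty one. Give $\mu$ degree $|\mu|$, and use the simplicial boundary. Label $\mu$ by $S\vee J_\mu$, where $J_\mu\subset B$ is the set of branch vertices it uses.

We show that (R1)–(R3) hold as labelled homotopy equivalences.

**Rule (R3).** The product splits according to the restriction $\pi\in\Pi(S,S')$ of the placement. Represent $\pi$ by $(A,A')$. A pair $(\mu,\mu')$ contributes one basis element over $\pi$ if the hulls of $A\cup J_\mu$ and $A'\cup J_{\mu'}$ are disjoint, and none otherwise.

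These hulls are obtained from $A$ and $A'$ by adding segments, each inside one edge. So they are disjoint exactly when
$$J_\mu\cap U'_\pi=J_{\mu'}\cap U_\pi=J_\mu\cap J_{\mu'}=\emptyset.$$
This says that $\mu\sqcup\mu'$ is a matching for the symbol on the right of (R3). Labels and differentials agree.

**Multiplication by $\mathbf p$.** Let $C^\partial$ have basis $(b,\xi)$, where $b$ has label $S$ and $\xi\in\partial S$. Give $(b,\xi)$ the degree and label of $b$. The differential uses the natural maps $\partial S\to\partial S_1$ for $S_1\le S$.

Define $C*\mathbf p\to C^\partial$ by recording the component of the complement that contains the new point, and sending terms with a 1-cell of $\mathbf p$ to zero. This is a labelled homotopy equivalence. To see this, filter by the degree of $b$, reducing to one generator with label $S$. Then $(C*\mathbf p)_{\le Y}$ vanishes unless $S\le Y$. When $S\le Y$, it is the chain complex of a forest with one component for each element of $\partial S$.

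**Rule (R2).** Each $v\in J_\mu\setminus V(S)$ splits one element of $\partial S$ into $k_v-1$ elements, and different vertices split different elements. For each possible $v$, fix one of the new elements as a representative of the old one. Let $L_v\cong\mathbb Z^{k_v-2}$ be spanned by the differences of the new elements. Then
$$\mathbb Z\,\partial(S\vee J_\mu)=\mathbb Z\,\partial S\ \oplus\bigoplus_{v\in J_\mu\setminus V(S)}L_v.$$
Removing $v$ from $J_\mu$ kills $L_v$ and is the identity on the other summands. So $[S;\Gamma]^\partial$ splits accordingly.

The first summand gives $|\partial S|$ copies of $[S;\Gamma]$. The summand for $L_v$ is spanned by the matchings that use $v$, and its differential never removes $v$. It splits further according to the member $\alpha$ matched with $v$. This gives the remaining terms of (R2).

**Rule (R1).** The complex $\mathbf p^\partial$ is the chain complex of a graph. Its part at or below an edge $e$ consists of two vertices $e_+$ and $e_-$. Its part at or below $v$ is a graph $H_v$ with $3k_v$ vertices and $k_v^2$ edges.

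Explicitly, for each edge $\xi$ at $v$, the vertex $(v,\xi)$ is joined to the side of $\xi$ facing away from $v$, and to the side facing $v$ of every other edge at $v$. Since $k_v\ge3$, the graph $H_v$ is connected. Its first Betti number is $k_v^2-3k_v+1$.

Map the right side of (R1) to $\mathbf p^\partial$ as follows.

- In $\mathbf p$, send $e$ to $e_+$, and send $v$ to any $(v,\xi)$.
- In $[e;\{\bar e\}]$, send the empty matching to $e_+-e_-$.
- In these two kinds of summand, send each degree-one generator labelled $v$ to a chain in $H_v$ with the required boundary.
- Send the copies of $t[v;\emptyset]$ to a basis of the cycles of $H_v$.

This is a quasi-isomorphism at or below each $e$ and each $v$, and these are the only labels that occur. This proves (R1).

**Evaluation.** By induction, $C(T)\simeq\mathbf p^T$. Now forget the labels. The complex $\mathbf p$ has the homology of a point.

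For a forest $H$ with $x,y$ as in (2), consider the matchings that use no edge $yz$ with $z\ne x$. They form a cone with apex $xy$, hence an acyclic subcomplex. The quotient is the direct sum over $z$ of the matching chain complexes of $H-y-z$, shifted by one. This is the familiar recursion for matching complexes of forests; compare [MT].

So $[S;\Gamma]$ has free homology with Poincaré polynomial $\langle[S;\Gamma]\rangle$. With Lemma 9, this proves Theorem 8 and completes the proof of Theorem D. ∎

### 5.4 The top degree

A *system of size $j$* consists of pairwise incomparable internal nodes $a_1,\dots,a_j$ of $T$ and branch vertices $v_1,\dots,v_j$ of $X$, subject to one condition: for all siblings $b,b'$ in $T$, the hulls of $\{v_i:a_i\preceq b\}$ and $\{v_i:a_i\preceq b'\}$ are disjoint. Here $a\preceq b$ means that $a$ equals or descends from $b$.

**Corollary 10.** *For $j\ge1$, we have $H_j(F_T)\ne0$ if and only if there is a system of size $j$. In particular, the homology vanishes above degree one exactly when $X$ is a star or $T$ is a comb.*

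*Proof.* Suppose a system is given. All coefficients in (R1)–(R3) and (2) are nonnegative, and every product of copies of $\mathbf p$ contains the term $\mathbf p$. At $a_i$, select the term $t[v_i;\emptyset]$ of (R1), whose coefficient is positive. Rules (R2) and (R3) then produce a positive multiple of some $t^j[S;\emptyset]$ in $\mathbf p^T$. So $H_j(F_T)\neq0$.

Conversely, we claim that each basis element of $\mathbf p^T$ outside the summand $\mathbf p$, of degree $j$ and label $S$, admits a system of size $j$ with all $v_i\in V(S)$. In (R1), a generator of degree one is labelled by a vertex, which we pair with the current node. Rule (R2) preserves degrees and labels. In (R3), the two sets $V(S)$ and $V(S')$ are disjoint and each is connected or empty, so the union of the two systems is a system. The claim follows by induction on $T$. Since $\mathbf p$ has no homology in positive degrees, this proves the converse. ∎

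Together with Theorem C, this shows that homology of arbitrarily high degree already occurs on trees with generic barcodes, in all three settings.
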